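\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Optimal universal oracle inequalities\\ for high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a vector $\theta$ from $Y=A\theta+\sigma\xi$, where $\xi$ is Gaussian white noise and the spectrum of $A$ is arbitrary. Golubev [\textit{Ann. Statist.} \textbf{38} (2010) 2751--2780] showed that, for a family of ordered smoothers, one can mimic the minimum of the sum of the squared bias, the variance and a universal penalty. We replace the sum of the last two terms by their maximum, extend the minimum to all monotone smoothers, and reduce the remainder. We then prove that, for every spectrum, this inequality is optimal to first order: no estimator whose risk at zero is small satisfies a better inequality of this type. For polynomial and stretched-exponential spectra the same estimator is asymptotically minimax, among such estimators, on all ellipsoids with monotone axes. We also characterize the spectra for which the unpenalized oracle is attainable. For eigenvalues $\exp(-ck^\beta)$ the condition is $\beta<1/2$.
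\end{abstract}

\section{Introduction and main results}

Suppose that an unknown vector $\theta\in\mathbb{R}^n$ is observed in the linear model
\[
Y=A\theta+\sigma\xi ,
\]
where the matrix $A$ and the noise level $\sigma$ are known and $\xi$ is a standard Gaussian vector. The eigenvalues $\lambda(1)\ge\dots\ge\lambda(n)>0$ of $A^\top A$ are arbitrary. In the corresponding eigenbasis the maximum likelihood estimate, which is a sufficient statistic, has coordinates
\begin{equation}\label{model}
y_k=\theta_k+\sqrt{s_k}\,\xi_k,\qquad s_k=\sigma^2/\lambda(k),
\end{equation}
with independent $\xi_k\sim\mathcal N(0,1)$. We write $R(\check\theta,\theta)=\E_\theta\|\check\theta-\theta\|^2$ for the risk of an estimator $\check\theta$, and put $S_k=s_1+\dots+s_k$, $S_0=0$.

The risk $S_n$ of $y$ is very large when $A$ is ill-posed. Spectral regularization reduces it by multiplying $y$ by a \emph{filter} from the set
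\[
\M=\{h\in\mathbb{R}^n:\ 1\ge h_1\ge\dots\ge h_n\ge0\}.
\]
The spectral cut-off and the Tikhonov and Landweber methods are one-parameter families $h_{\alpha,k}=H_\alpha[\lambda(k)]$ in $\M$. Products and functions of vectors are taken coordinatewise. The risk of $hy$ is
\[
L(h)=B(h)+V(h),\qquad B(h)=\sum_k(1-h_k)^2\theta_k^2,\qquad V(h)=\sum_ks_kh_k^2 .
\]
We ask how close to $\min_hL(h)$ one can come without knowing $\theta$.

For polynomial spectra, Cavalier and Tsybakov (2002) attained the minimum over $\M$ up to a factor $1+o(1)$; see also Marteau (2008). For exponential spectra adaptation costs a logarithmic factor [Tsybakov (2000), Cavalier et al.\ (2004), Golubev (2004)]. Penalties that account for the variability of the empirical risk were developed by Cavalier and Golubev (2006) and Marteau (2010). Golubev (2010) found a penalty that works for every spectrum, and Golubev (2011) extended this result to unknown $\sigma$.

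To describe that penalty, define, for $u\in\mathbb{R}_+^n$ and $x\ge0$,
\[
\eta(u)=\sum_ks_ku_k(\xi_k^2-1),\qquad
q(u,x)=\inf_{t>0}\frac{x+\log\E e^{t\eta(u)}}{t}.
\]
Thus $q(u,x)$ is the Chernoff bound for the upper $e^{-x}$-quantile of $\eta(u)$. Fix any $v>0$; it will be the order of the risk at $\theta=0$. Put
\[
a(h)=2h-h^2,\qquad D(h)=\sqrt2\,\|s\,a(h)\|,\qquad
Q(h)=q\Bigl(a(h),\log_+\frac{D(h)}{v}\Bigr),
\]
and
\[
\ell(r)=\max\Bigl\{e^2,\log\frac rv\Bigr\},\qquad
\eps(r)=\frac{\log\ell(r)}{\sqrt{\ell(r)}} .
\]

Let $\{h_\alpha,\ \alpha\le\bar\alpha\}$ be ordered in the sense of Kneip (1994), so that any two members are comparable coordinatewise, and take $v=D(h_{\bar\alpha})$. The penalty $\sigma^2Q^\circ(\alpha)$ of Golubev (2010) is derived from the quantile $Q(h_\alpha)$. (The closed formulas printed there give $\sqrt2\,Q(h_\alpha)$; our comparisons use only $\sigma^2Q^\circ(\alpha)\ge Q(h_\alpha)$.) For fixed $\gamma>0$, Theorem 2 of that paper gives a data-driven $\hat\alpha$ such that, as $r_\gamma/v\to\infty$,
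\begin{equation}\label{golubev}
R(h_{\hat\alpha}y,\theta)\le\bigl\{1+O\bigl(\ell(r_\gamma)^{-1/4}\bigr)\bigr\}r_\gamma,\qquad
r_\gamma=\inf_\alpha\{L(h_\alpha)+(1+\gamma)\sigma^2Q^\circ(\alpha)\}.
\end{equation}

In \eqref{golubev} the variance and the penalty are added. They pay for different tasks, however: $Q$ for deciding that a signal is present, and $V$ for estimating it. We carry out these tasks one after the other, and then only the larger of the two costs has to be paid. Accordingly, define
\begin{gather*}
r_V(\theta)=\min_{h\in\M}\{B(h)+V(h)\},\qquad r_Q(\theta)=\min_{h\in\M}\{B(h)+Q(h)\},\\
r_*(\theta)=\min_{h\in\M}\bigl\{B(h)+\max[V(h),Q(h)]\bigr\}.
\end{gather*}
Clearly $\max(r_V,r_Q)\le r_*\le r_\gamma$.

The estimator uses the grid of scales $\RR=\{ve^{\sqrt j}:j=64,65,\dots\}$. Let $m(\rho)$ be the power of $2$ in $[\sqrt{\ell(\rho)},2\sqrt{\ell(\rho)})$. For $\rho\in\RR$, let $\M_\rho$ be the finite set of all $h\in\M$ such that
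\begin{equation}\label{class}
m(\rho)h\in\mathbb{Z}^n,\qquad q(a(h),\ell(\rho))\le\rho,\qquad
h_k=0\ \text{ whenever }\ S_k>\rho\,\ell(\rho)^4 .
\end{equation}
Let $\hat B(h)=\sum_k(1-h_k)^2(y_k^2-s_k)$ be the unbiased estimate of $B(h)$, and let $K$ be a constant. Among the pairs $(\rho,h)$ with $\rho\in\RR$ and $h\in\M_\rho$, choose
\begin{align}
(\tilde\rho,\tilde h)&\ \text{ minimizing }\ \hat B(h)+\rho+K\eps(\rho)\rho,\label{step1}\\
(\hat\rho,\hat h)&\ \text{ minimizing }\ \hat B(h)+V(h)+K\eps(\rho)\rho
\ \text{ subject to }\ \rho\le\tilde\rho\,\ell(\tilde\rho)^6 .\label{step2}
\end{align}
Since $\hat B\ge-S_n$, both searches are finite; ties are broken by a fixed rule. Our estimator is $\hat\theta=\hat hy$. The first step ignores the variance and only determines which scales are safe. On these scales the second step is close to unbiased risk estimation.

\begin{theorem}\label{upper}
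There are absolute constants $K$ and $C$ such that the following holds for all $n$, $A$, $\sigma$, $v$ and $\theta$. If $f,g\in\M$ and $r\ge\max\{v,\ B(f)+V(f),\ B(g)+Q(g)\}$, then
\begin{equation}\label{main}
R(\hat\theta,\theta)\le r+C\eps(r)\{r+Q(f)\}.
\end{equation}
In particular, taking $f=g$,
\begin{equation}\label{main2}
R(\hat\theta,\theta)\le\{1+C\eps(r)\}\,r\qquad\text{for every } r\ge\max\{v,r_*(\theta)\}.
\end{equation}
\end{theorem}

The next theorem shows that $r_*$ cannot be lowered. A lower bound must exclude estimators such as $hy$ with fixed $h$, whose risk is $B(h)+V(h)$ but which do not adapt. It suffices to constrain the risk at one point. Call $\check\theta$ \emph{$\Gamma$-stable} if $R(\check\theta,0)\le\Gamma v$. By \eqref{main2}, $\hat\theta$ is $\Gamma$-stable with an absolute constant $\Gamma$.

\begin{theorem}\label{lower}
Let $\check\theta$ be any $\Gamma$-stable estimator and let $0\le b_1\le\dots\le b_n$. The following statements hold with $C$ depending only on $\Gamma$.
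\begin{enumerate}
\item[(a)] If $R(\check\theta,\theta)\le\Phi(\theta):=\sum_kb_k\theta_k^2+W$ for all $\theta$, then for all $\theta$
\[
r_*(\theta)\le\{1+C\ell(\Phi(\theta))^{-1/6}\}\Phi(\theta)+Cv .
\]
\item[(b)] If $R(\check\theta,\theta)\le r$ on $\Theta=\{\theta:\sum_kb_k\theta_k^2\le1\}$, then
\[
\sup_{\Theta}r_Q\le\{1+C\ell(r)^{-1/6}\}r+Cv .
\]
\end{enumerate}
\end{theorem}

To interpret part (a), suppose that a stable estimator satisfies an inequality
\[
R(\check\theta,\theta)\le c\inf_{h\in\mathcal H}\{B(h)+\operatorname{pen}(h)\}\qquad\text{for all }\theta,
\]
with any constant $c>0$, any family $\mathcal H\subset\M$ and any deterministic function $\operatorname{pen}$. Each $h\in\mathcal H$ supplies a function $\Phi$. Hence the right-hand side is at least $\{1-o(1)\}r_*(\theta)$ as $r_*(\theta)/v\to\infty$. To first order, \eqref{main2} therefore implies every such inequality, for every spectrum and at every $\theta$.

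For regular spectra more can be said. Fix an infinite sequence $\lambda(1)\ge\lambda(2)\ge\dots>0$, use its first $n$ terms, and take $v=s_1$. The numbers
\[
\pi_k=\frac{s_k}{S_k}\log\frac{S_k}{s_1}
\]
depend neither on $n$ nor on $\sigma$. Write $X\preceq X'$ if for every $\delta>0$ we have $X\le(1+\delta)X'+C_\delta v$, where $C_\delta$ may depend on the sequence $\lambda$ and on $\Gamma$, but not on $n$, $\sigma$, $\theta$ or $\Theta$.

\begin{theorem}\label{regular}
\textup{(a)} Estimators with $R(\check\theta,\theta)\preceq r_V(\theta)$ exist if and only if $\pi_k\to0$. In that case $\hat\theta$ is one of them.

\textup{(b)} Suppose that $\pi_k=O(\log^{1/3}(S_k/s_1))$ or that $\pi_k\to\infty$. Then
\begin{equation}\label{maxform}
R(\hat\theta,\theta)\preceq\max\{r_V(\theta),r_Q(\theta)\}.
\end{equation}
Moreover, for all ellipsoids $\Theta=\{\sum_kb_k\theta_k^2\le1\}$ with $0<b_1\le\dots\le b_n$ and all $\Gamma$-stable $\check\theta$,
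\begin{equation}\label{minimax}
\sup_{\theta\in\Theta}R(\hat\theta,\theta)\preceq\sup_\Theta\max(r_V,r_Q)\preceq\sup_{\theta\in\Theta}R(\check\theta,\theta).
\end{equation}
\end{theorem}

Some regularity is needed for \eqref{maxform}, and the remainder in \eqref{main2} must be logarithmic.

\begin{proposition}\label{limits}
Let $n=N+1$ and $s_1=\dots=s_N=v=1$, with $N$ large enough.
\begin{enumerate}
\item[(a)] If $s_n=N$, then for every estimator there are $\theta$ and $r\in[N,3N/2]$ with $\max\{r_V(\theta),r_Q(\theta)\}\le r$ and risk at least $r+N/50$.
\item[(b)] If $s_n=N/(4\log N)$, then for every estimator there are $\theta$ and $r\in[N,3N/2]$ with $r_*(\theta)\le r$ and risk at least $r+N/(200\log N)$.
\end{enumerate}
\end{proposition}

We close the section with some comments.
\begin{enumerate}
\item Inequality \eqref{main2} improves \eqref{golubev} in three ways. First, $V+(1+\gamma)Q$ becomes $\max(V,Q)$. This changes the leading constant when $V$ and $Q$ have the same order, as they do for spectral cut-offs when $\lambda(k)=\exp(-c\sqrt k)$. Second, the ordering hypothesis disappears: one estimator competes with all monotone regularization methods and all their parameters. Third, the relative remainder falls from $\ell^{-1/4}$ to $\ell^{-1/2}\log\ell$.

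\item Golubev (2010) observed that his penalty for the Tikhonov method grows like $\sqrt n$. This difficulty does not arise here. Let $H_\alpha(\lambda)\le\lambda/\alpha$, as for $H_\alpha(\lambda)=\lambda/(\lambda+\alpha)$, and let $0<\delta<1$. For $h=h_\alpha\one\{h_\alpha\ge\delta\}$, the vector $s\,a(h)$ has entries at most $2\sigma^2/\alpha$ and sum at most $2V(h_\alpha)/\delta$. So \eqref{qbounds} below gives the dimension-free bound
\[
r_*(\theta)\le\frac{L(h_\alpha)}{(1-\delta)^2}+\frac{8\sigma^2}{\delta\alpha}\log_+\frac{3V(h_\alpha)}{\delta v}.
\]

\item If $\lambda(k)=k^{-\beta}$, then $\pi_k\to0$. If $\lambda(k)=\exp(-ck^\beta)$, then $\pi_k\asymp k^{2\beta-1}$ for $0<\beta\le1$ and $\pi_k\asymp k^\beta$ for $\beta\ge1$. Theorem \ref{regular}(b) covers all these spectra and identifies the exact first-order minimax risk of stable estimators. In the second family the ideal oracle is attainable exactly when $\beta<1/2$.

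\item Our optimality statements concern the leading term. The best universal relative remainder lies between the orders $\ell^{-1}$ and $\ell^{-1/2}\log\ell$, and we do not determine it. Smaller remainders are known in special cases, for example for spectral cut-off with polynomial spectra [Cavalier and Golubev (2006)] and for ordered smoothers with equal $s_k$ [Bellec and Yang (2019)]. Our estimator needs the singular value decomposition of $A$, and its constants are not tuned for numerical use.
\end{enumerate}

\section{Proofs}

By rescaling we assume $v=1$. The function $\eps(\rho)$ is nonincreasing and at most $2/e$, while $\rho\eps(\rho)$ and $\rho/\ell(\rho)$ are increasing. The point of $\RR$ following $\rho$ is at most $\rho\{1+1/\ell(\rho)\}$. We write $\one_J$ for the indicator vector of a set $J$ of indices. The letter $C$ denotes constants that may change from line to line.

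\subsection{The Chernoff quantile}

For $\tau\in\mathbb{R}^n_+$ let $I(\tau)=\frac12\sum_k\{\tau_k-\log(1+\tau_k)\}$. The following facts are standard; the upper bound in \eqref{qbounds} is that of Laurent and Massart (2000).

\begin{lemma}\label{lq}
Let $u\in\mathbb{R}_+^n$, $c=su$ and $x\ge0$. Then
\begin{gather}
q(u,x)=\max\Bigl\{\sum_kc_k\tau_k:\ \tau\in\mathbb{R}^n_+,\ I(\tau)\le x\Bigr\},\label{dual}\\
\max\{2\|c\|\sqrt x,\ 2\|c\|_\infty x\}\le q(u,x)\le2\|c\|\sqrt x+2\|c\|_\infty x,\label{qbounds}\\
\PP\{\eta(u)>q(u,x)\}\le e^{-x},\qquad
\PP\{|\eta(u)|>2\|c\|\sqrt x+2\|c\|_\infty x\}\le2e^{-x}.\label{tails}
\end{gather}
The function $q$ is nondecreasing in $u$ and $x$. For $t\ge1$ we have $q(tu,x)=tq(u,x)$ and $q(u,tx)\le tq(u,x)$.
\end{lemma}

\begin{proof}
For $0\le z<1/2$,
\[
\log\E e^{z(\xi_1^2-1)}=-z-\tfrac12\log(1-2z)=\sup_{\tau\ge0}\bigl\{z\tau-\tfrac12[\tau-\log(1+\tau)]\bigr\},
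\]
and the outer expressions are both infinite for $z\ge1/2$. Lagrange duality gives \eqref{dual} for $x>0$; for $x=0$ both sides vanish. The final assertions of the lemma follow from \eqref{dual} and the convexity of $I$.

The lower bound in \eqref{qbounds} follows from $I(\tau)\le\|\tau\|^2/4$ and $I(\tau)\le\sum\tau_k/2$. For the upper bound, use $\log\E e^{t\eta(u)}\le t^2\|c\|^2/(1-2t\|c\|_\infty)$ with $1/t=2\|c\|_\infty+\|c\|/\sqrt x$. Finally, \eqref{tails} follows from Markov's inequality and $\log\E e^{-t\eta(u)}\le t^2\|c\|^2$ for $t>0$.
\end{proof}

We shall use three consequences. The sets $\M_\rho$ increase with $\rho$. Every $h\in\M_\rho$ satisfies
\begin{equation}\label{norms}
\|s\,a(h)\|\le\frac{\rho}{2\sqrt{\ell(\rho)}},\qquad \|s\,a(h)\|_\infty\le\frac{\rho}{2\ell(\rho)} .
\end{equation}
For every set $J$ and every $x\ge1$,
\begin{equation}\label{chi}
\PP\Bigl\{\sum_{k\in J}s_k(\xi_k^2+1)>6x\sum_{k\in J}s_k\Bigr\}\le e^{-x}.
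\end{equation}

\subsection{Processes indexed by monotone filters}

Put $\zeta(u)=\sum_ku_k\sqrt{s_k}\,\theta_k\xi_k$. Expanding the squares gives
\begin{align}
\hat B(h)-\hat B(g)&=B(h)-B(g)-2\zeta(a(h)-a(g))-\eta(a(h))+\eta(a(g)),\label{id1}\\
\|hy-\theta\|^2&=L(h)+\eta(h^2)-2\zeta(h-h^2).\label{id2}
\end{align}
In this subsection $\rho\in\RR$ is fixed, and $\ell$, $\eps$, $m$ stand for $\ell(\rho)$, $\eps(\rho)$, $m(\rho)$. In place of an ordering of the filters, we use the fact that each of them is an average of cut-offs. For $h\in\M_\rho$ let $N_i(h)=\#\{k:h_k\ge i/m\}$. If $\varphi(0)=0$, then
\begin{equation}\label{layers}
\varphi(h)=\sum_{i=1}^m\Bigl\{\varphi\Bigl(\frac im\Bigr)-\varphi\Bigl(\frac{i-1}m\Bigr)\Bigr\}\one_{[1,N_i(h)]}.
\end{equation}

\begin{lemma}\label{lquad}
There is an absolute constant $C$ such that
\begin{align}
\PP\Bigl\{\max_{h\in\M_\rho}\eta(a(h))>(1+C\eps)\rho\Bigr\}&\le2e^{-\ell-\sqrt\ell},\label{large}\\
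\PP\Bigl\{\max_{h\in\M_\rho}\bigl[|\eta(a(h))|+|\eta(h^2)|\bigr]>C\eps\rho\Bigr\}&\le\ell^{-22}.\label{small}
\end{align}
\end{lemma}

\begin{proof}
Divide the integers $N\in[0,n]$ with $S_N\le\rho\ell^4$ into cells according to the value of $\lfloor S_N\ell^2/\rho\rfloor$. There are at most $P=\ell^6+1$ cells. Let $N^-$ and $N^+$ be the first and last points of the cell of $N$, and call the points $N^-$ \emph{knots}. We have $S_{N^+}-S_{N^-}\le\rho/\ell^2$.

For $u=a(h)$ or $u=h^2$, let $u^-$ be obtained by replacing each $N_i(h)$ in \eqref{layers} by $N_i(h)^-$. The weights in \eqref{layers} are positive and sum to one, so $0\le u^-\le u\le a(h)$. Apply \eqref{chi} to the sets $(N^-,N^+]$. Outside an event of probability $Pe^{-x}$,
\begin{equation}\label{snap}
|\eta(u)-\eta(u^-)|\le6x\rho/\ell^2\qquad\text{for all these } u .
\end{equation}

To prove \eqref{large}, take $x=\ell+\sqrt\ell+m\log P\le(1+C\eps)\ell$. There are at most $P^m$ vectors $a(h)^-$, and each satisfies $q(a(h)^-,x)\le(x/\ell)\rho$. Now use \eqref{tails}, the union bound and \eqref{snap}.

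To prove \eqref{small}, take $x=C\log\ell$ so large that $3P^2e^{-x}\le\ell^{-22}$. With probability at least $1-\ell^{-22}$, inequality \eqref{snap} holds and
\[
|\eta(\one_J)|\le2\sqrt x\,\|s\one_J\|+2x\|s\one_J\|_\infty
\]
for all intervals $J=(M,M']$ whose ends are knots. Let $c=su^-$ and $J_j=\{k:2^{-j-1}<u_k^-\le2^{-j}\}$, $j\ge0$. The positive entries of $u^-$ are at least $m^{-2}$, so at most $C\log\ell$ of these sets are nonempty. Each vector $u^-\one_{J_j}$ is a nonnegative combination, of total weight at most $2^{-j}$, of indicators of such intervals contained in $J_j$. Hence
\[
|\eta(u^-\one_{J_j})|\le4\sqrt x\,\|c\one_{J_j}\|+4x\|c\|_\infty .
\]
Summing over $j$ and using the Cauchy--Schwarz inequality and \eqref{norms}, we get
\[
|\eta(u^-)|\le C\sqrt{x\log\ell}\,\|c\|+Cx\log\ell\,\|c\|_\infty\le C\eps\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{llin}
Fix $g\in\M_\rho$. With probability at least $1-\ell^{-22}$, all $h\in\M_\rho$ satisfy
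\[
2|\zeta(a(h)-a(g))|+2|\zeta(h-h^2)|\le\eps B(h)+C\eps\{B(g)+\rho\},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $J_i=\{k:\min(h_k,g_k)<i/m\le\max(h_k,g_k)\}$. This is the interval between $N_i(g)$, which is fixed, and $N_i(h)$. Apply Doob's inequality to the exponential Gaussian martingales that start at $N_i(g)$, in both directions and with both signs. For any $\mu_i>0$, outside an event of probability $4me^{-x}$,
\[
|\zeta(\one_{J_i})|\le\frac{\mu_i}2\sum_{k\in J_i}s_k\theta_k^2+\frac x{\mu_i}
\qquad\text{for all $i$ and $h$}.
\]
Take $x=C\log\ell$ with $(4m+2)e^{-x}\le\ell^{-22}$, and set
\[
w_i=a\Bigl(\frac im\Bigr)-a\Bigl(\frac{i-1}m\Bigr)=\frac{2m-2i+1}{m^2},\qquad
\mu_i=\frac{2\eps\,i\,w_i\ell}{3\rho}.
\]
By \eqref{norms}, $s_k\le m\rho/(2i\ell)$ on $J_i$. Also
\[
\sum_iw_i\sum_{k\in J_i}\theta_k^2=\sum_k|a(h_k)-a(g_k)|\theta_k^2\le B(h)+B(g).
\]
Therefore
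\[
\Delta:=\frac1m\sum_{i=1}^m|\zeta(\one_{J_i})|
\le\frac\eps6\{B(h)+B(g)\}+\frac{3x\rho}{2\eps\ell}\sum_{i=1}^m\frac m{i(2m-2i+1)} .
\]
The last term is at most $C\rho\log^2\ell/(\eps\ell)=C\eps\rho$. By \eqref{layers},
\[
|\zeta(a(h)-a(g))|\le2\Delta,\qquad |\zeta(h-h^2)-\zeta(g-g^2)|\le\Delta .
\]
Finally, $\zeta(g-g^2)$ is centered Gaussian with variance at most $B(g)\rho/(2\ell)$. Outside an event of probability $2e^{-x}$, its modulus is at most $\sqrt{xB(g)\rho/\ell}\le C\eps\{B(g)+\rho\}$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

From now on $\ell=\ell(r)$, $\eps=\eps(r)$ and $\kappa=\max\{1,Q(f)/r\}$. It is enough to prove
\begin{equation}\label{goal}
R(\hat\theta,\theta)\le(1+C\kappa\eps)r
\end{equation}
when $\kappa\le1/\eps$ and $r\ge r_0$, for a large absolute constant $r_0$. Indeed, if $\kappa\le1/\eps$ and $r<r_0$, we apply \eqref{goal} at $r_0$ and use $\eps(r)r\ge2/e$. If $\kappa>1/\eps$, we apply the result at $r'=\eps(r)Q(f)>r$. Since $Q(f)/r'\le1/\eps(r')$, this gives the bound $Cr'$.

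The constant $K$ will be chosen first and $r_0$ afterwards. Inequalities that hold for all large $\ell$ are used without comment. We begin by replacing $f$ and $g$ by candidates in \eqref{step1} and \eqref{step2}.

\begin{lemma}\label{lcomp}
There are $\rho_f,\rho_g\in\RR$, $f_0\in\M_{\rho_f}$ and $g_0\in\M_{\rho_g}$ such that
\[
L(f_0)\le(1+C\eps)r,\qquad\rho_f\le3\kappa r,\qquad B(g_0)+\rho_g\le(1+C\eps)r\le2r .
\]
\end{lemma}

\begin{proof}
Let $m=m(\eps r)$, so that $\sqrt{\ell/2}\le m\le2\sqrt\ell$. For $h\in\M$, round each $h_k$ to a multiple of $1/m$, downwards if $h_k<1/2$ and upwards otherwise. The result $h^\circ$ belongs to $\M$, and
\[
h^\circ\le(1+2/m)h,\qquad1-h^\circ\le(1+2/m)(1-h),\qquad a(h^\circ)\le(1+2/m)a(h).
\]
Thus rounding multiplies $B$, $V$ and $q$ by at most $1+C\eps$. Moreover,
\begin{equation}\label{level}
q(a(h^\circ),\ell+\log\ell)\le(1+C\eps)Q(h)+\eps r .
\end{equation}
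If $D(h)\le r/\ell^2$, this follows from \eqref{qbounds}. Otherwise $\log D(h)\ge\ell-2\log\ell$, and it follows from $q(u,tx)\le tq(u,x)$. All scales chosen below lie in $[\eps r,3\kappa r]$. At these scales $|\ell(\rho)-\ell|\le\log\ell$, and $m$ divides $m(\rho)$.

Take $f_0=f^\circ$, and let $M$ be the number of its nonzero entries. Then $S_M\le m^2V(f_0)\le8\ell r$. By \eqref{level}, we can take for $\rho_f$ the first grid point above $2\kappa r$.

Let $N$ be the number of nonzero entries of $g^\circ$. If $S_N\le r\ell^3$, take $g_0=g^\circ$, and let $\rho_g$ be the first grid point above the right-hand side of \eqref{level} with $h=g$. The last condition in \eqref{class} holds because $\rho_g\ell(\rho_g)^4\ge r\ell^3$.

Suppose instead that $S_N>r\ell^3$. By \eqref{level}, $q(a(g^\circ),\ell)\le2r$, so \eqref{qbounds} gives $\sum_{k\le N}s_k^2\le m^2r^2/\ell\le4r^2$. Since $s_k$ is nondecreasing,
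\[
\max_{k\le M}s_k\le\frac{4r^2}{S_N-S_M}\le\frac{8r}{\ell^3},\qquad
\sum_{k\le M}s_k^2\le\frac{64r^2}{\ell^2}.
\]
Hence $q(a(f_0),2\ell)\le Cr/\sqrt\ell\le\eps r$. In this case take $g_0=f_0$, and let $\rho_g$ be the first grid point above $\eps r$.
\end{proof}

Define
\[
\chi(\rho)=\sum_{k:\,S_k\le\rho\ell(\rho)^4}s_k(\xi_k^2+1).
\]
By \eqref{chi}, $\PP\{\chi(\rho)>6x\rho\ell(\rho)^4\}\le e^{-x}$ for $x\ge1$. The next lemma shows that the first step rarely selects a scale much larger than $r$.

\begin{lemma}\label{lfar}
Suppose that $K$ exceeds a certain absolute constant. If $\rho\in\RR$, $\rho>r\ell^7$ and $z=\log\rho$, then $\PP\{\tilde\rho=\rho\}\le4e^{-z-\sqrt z}$.
\end{lemma}

\begin{proof}
The function $\rho/\log^6\rho$ is increasing in this range, so $r\le\rho/z^6$. Outside an event of the stated probability,
\[
\max_{h\in\M_\rho}\eta(a(h))\le\{1+C\eps(\rho)\}\rho,\qquad
\chi(\rho)\le12\rho z^5,\qquad\chi(\rho_g)\le24rz^5\le\frac{24\rho}z .
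\]
Let $h\in\M_\rho$. Split the coordinates according to the sign of $h_k-g_{0,k}$, and use $|a(h_k)-a(g_{0,k})|\le1-\min(h_k,g_{0,k})$. The Cauchy--Schwarz inequality gives
\[
2|\zeta(a(h)-a(g_0))|\le2\sqrt{B(g_0)\chi(\rho)}+2\sqrt{B(h)\chi(\rho_g)}\le B(h)+\frac{C\rho}{\sqrt z}.
\]
Also $|\eta(a(g_0))|\le\chi(\rho_g)$. By \eqref{id1},
\[
\hat B(h)+\rho\ge\hat B(g_0)-C\eps(\rho)\rho,
\]
where $C$ does not depend on $K$. On the other hand,
\[
\rho_g+K\eps(\rho_g)\rho_g\le2r+2K\eps r\le3r\le\eps(\rho)\rho .
\]
So if $K>C+1$, the pair $(\rho_g,g_0)$ is strictly better than $(\rho,h)$ in \eqref{step1}.
\end{proof}

On exceptional events a crude bound on the loss will suffice.

\begin{lemma}\label{lcrude}
Let $\bar\rho\ge2r$ be nonrandom, and let $\mathcal A$ be an event on which $\tilde\rho\,\ell(\tilde\rho)^6\le\bar\rho$. Then, for every $x\ge1$,
\[
\E\|\hat\theta-\theta\|^2\one_{\mathcal A}\le C\bar\rho\,\ell(\bar\rho)^4\{x\PP(\mathcal A)+e^{-x}\}.
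\]
\end{lemma}

\begin{proof}
Write $\chi=\chi(\bar\rho)$. On $\mathcal A$ the filters $g_0$, $\tilde h$ and $\hat h$ are supported on the indices that enter $\chi$. For any two of them, \eqref{id1} gives
\[
B(h)-B(h')\le\hat B(h)-\hat B(h')+2\sqrt{\{B(h)+B(h')\}\chi}+\chi,
\]
and hence $B(h)\le3B(h')+2\{\hat B(h)-\hat B(h')\}+6\chi$. By \eqref{step1}, $\hat B(\tilde h)-\hat B(g_0)\le C\bar\rho$. The pair $(\tilde\rho,\tilde h)$ is a candidate in \eqref{step2}, so $\hat B(\hat h)-\hat B(\tilde h)\le\chi+C\bar\rho$. It follows that on $\mathcal A$
\[
\|\hat\theta-\theta\|^2\le2B(\hat h)+2\chi\le C(\bar\rho+\chi).
\]
Integrating the tail bound for $\chi$ finishes the proof.
\end{proof}

We can now prove \eqref{goal}. Let $\mathcal G$ be the event on which the bound in \eqref{small} is not exceeded and the conclusion of Lemma \ref{llin} holds with $g=g_0$, for all $\rho\in\RR\cap[2r,r\ell^{14}]$. There are at most $4\ell^2$ such scales, so $\PP(\mathcal G^c)\le8\ell^{-20}$.

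Put $Z=\hat B(g_0)-B(g_0)$. The sets $\M_\rho$ are nested. Thus \eqref{id1} and \eqref{id2} show that on $\mathcal G$, for all $\rho\in\RR$ with $\rho\le r\ell^{14}$ and all $h\in\M_\rho$,
\begin{align}
|\hat B(h)-Z-B(h)|&\le\eps B(h)+C_0\eps(\rho+r),\label{g1}\\
\|hy-\theta\|^2&\le(1+\eps)L(h)+C_0\eps(\rho+r).\label{g2}
\end{align}
The constant $C_0$ does not depend on $K$, and $\eps(\rho)\ge\eps/2$ in this range. Fix $K\ge4C_0$ large enough for Lemma \ref{lfar}.

Consider the event $\mathcal G\cap\{\tilde\rho\le r\ell^7\}$. On it, all scales allowed in \eqref{step2} are at most $r\ell^{14}$. Comparing $(\tilde\rho,\tilde h)$ with $(\rho_g,g_0)$ in \eqref{step1} and using \eqref{g1}, we obtain
\[
B(\tilde h)\le(1+C\eps)r .
\]
We claim that \eqref{step2} has a candidate $(\rho',h')$ with
\[
L(h')\le(1+C\eps)r,\qquad\rho'\le3\kappa r .
\]
If $\tilde\rho\le r/\ell^5$, the last condition in \eqref{class} gives $V(\tilde h)\le r/\ell$, and we take $(\tilde\rho,\tilde h)$. Otherwise
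\[
\tilde\rho\,\ell(\tilde\rho)^6\ge r\ell/64\ge3\kappa r\ge\rho_f,
\]
and we take $(\rho_f,f_0)$. Comparing $(\hat\rho,\hat h)$ with $(\rho',h')$ and using \eqref{g1} again,
\[
(1-\eps)L(\hat h)+(K/2-C_0)\eps\hat\rho\le(1+C\kappa\eps)r .
\]
Since $K/2-C_0\ge C_0$, inequality \eqref{g2} yields $\|\hat\theta-\theta\|^2\le(1+C\kappa\eps)r$ on this event.

On $\mathcal G^c\cap\{\tilde\rho\le r\ell^7\}$ apply Lemma \ref{lcrude} with $\bar\rho=r\ell^{14}$ and $x=\ell$. This event contributes at most $Cr/\ell$ to the risk. On $\{\tilde\rho=e^z\}$ with $e^z>r\ell^7$, apply the same lemma with $\bar\rho=e^zz^6$ and $x=2z$. By Lemma \ref{lfar} the contribution is at most $Cz^{11}e^{-\sqrt z}$. The sum over $z=\sqrt j$ is bounded by an absolute constant. This proves \eqref{goal} and the theorem. \qed

\subsection{Proof of Theorem \ref{lower}}

The key lemma is a change-of-measure argument in the spirit of the constrained risk inequality of Brown and Low (1996). The prior is Gaussian on most coordinates, which produces the function $I$. It is deterministic on a few coordinates, which ensures concentration for every spectrum.

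\begin{lemma}\label{lhide}
Let $\ell$ exceed an absolute constant, and let $\tau,b\in\mathbb{R}_+^n$ with $I(\tau)\le\ell$. Put $E=\sum s_k\tau_k$ and $F=\sum b_ks_k\tau_k$. If $R(\check\theta,0)\le Ee^{\sqrt\ell-\ell}$, then
\[
\sup\Bigl\{R(\check\theta,\theta):\ \sum_kb_k\theta_k^2\le F\Bigr\}\ge(1-C_1\ell^{-1/6})E,
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\delta=\ell^{-1/6}$ and $t=(1-\delta)\tau$. By convexity, $I(t)\le(1-\delta)\ell$. Let $J$ be the set of $k$ for which
\[
\tau_k>\sqrt\ell,\quad\text{or}\quad s_k\tau_k>E/\sqrt\ell,\quad\text{or}\quad b_ks_k\tau_k>F/\sqrt\ell .
\]
Since $I(\tau)\le\ell$, we have $|J|\le6\sqrt\ell$ and $\max\tau_k\le4\ell$. Take the prior with $\theta_k=\sqrt{s_kt_k}$ on $J$ and independent $\theta_k\sim\mathcal N(0,s_kt_k)$ off $J$. Below, $\PP$ and $\E$ refer to the joint law of $(\theta,y)$.

Let $\Lambda(y)$ be the logarithm of the density of the marginal law of $y$ with respect to its law at $\theta=0$. Direct computation gives
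\begin{align*}
\E\Lambda&=I(t)+\frac12\sum_{k\in J}\log(1+t_k)\le(1-\delta)\ell+C\sqrt\ell\log\ell,\\
\operatorname{Var}\Lambda&=\sum_{k\in J}t_k+\frac12\sum_{k\notin J}t_k^2\le C\ell^{3/2}.
\end{align*}
Here we used $\sum_Jt_k\le2\E\Lambda$ and $t_k^2\le2(1+t_k)\{t_k-\log(1+t_k)\}$. The variables $\|\theta\|^2$ and $\sum b_k\theta_k^2$ have means $(1-\delta)E$ and $(1-\delta)F$, and variances at most $2E^2/\sqrt\ell$ and $2F^2/\sqrt\ell$. By Chebyshev's inequality, the event
\[
\mathcal A=\Bigl\{\Lambda\le(1-\delta/2)\ell,\quad\|\theta\|^2\ge(1-2\delta)E,\quad\sum b_k\theta_k^2\le F\Bigr\}
\]
has probability at least $1-C\delta$. Changing the measure,
\[
\E\|\check\theta\|^2\one_{\mathcal A}\le e^{(1-\delta/2)\ell}R(\check\theta,0)\le\delta^2E .
\]
The supremum in the lemma is at least $\E\|\check\theta-\theta\|^2\one_{\mathcal A}$. By Minkowski's inequality, the square root of this expectation is at least $\{(1-2\delta)(1-C\delta)E\}^{1/2}-\delta\sqrt E$.
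\end{proof}

In both parts of the theorem we work at a level $r\ge r_0$, with $r_0$ large and depending only on $\Gamma$. Raising a smaller level to $r_0$ accounts for the term $Cv$. Put $\ell=\log r$ and $\delta=C_1\ell^{-1/6}$. Two observations will be used. First, the condition on $R(\check\theta,0)$ in Lemma \ref{lhide} holds whenever $E\ge r/\ell$. Second,
\begin{equation}\label{Qq}
q(a(h),\ell)\le2r\quad\Longrightarrow\quad Q(h)\le q(a(h),\ell),
\end{equation}
because then $D(h)\le r$ by \eqref{qbounds}.

\emph{Part} (a). Fix $\theta$ and let $r=\max\{\Phi(\theta),r_0\}$. Define $h\in\M$ by
\[
(1-h_k)^2=\min\{1,\ b_k/(1-\delta)\}.
\]
Then $B(h)\le\sum b_k\theta_k^2/(1-\delta)$. Let $I(\tau)\le\ell$. Either $E<r/\ell$, or Lemma \ref{lhide} gives $(1-\delta)E\le F+W$. In both cases
\[
\sum_k(1-\delta-b_k)s_k\tau_k\le W+r/\ell .
\]
On the support of $h$ we have $1-\delta-b_k=(1-\delta)a(h_k)$. Maximize over $\tau$ supported there. By \eqref{dual} and \eqref{Qq},
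\[
Q(h)\le q(a(h),\ell)\le\frac{W+r/\ell}{1-\delta}.
\]

Next let $f=th$ with $0<t<1$, and consider the centered Gaussian prior with independent coordinates of variances $s_kf_k/(1-f_k)$. Its Bayes risk is $\sum s_kf_k$. Since $b_k\le(1-f_k)^2$ on the support of $f$, the prior mean of $\Phi$ is at most $W+\sum s_kf_k(1-f_k)$. Hence $V(f)\le W$, and letting $t\to1$ gives $V(h)\le W$. Altogether,
\[
r_*(\theta)\le B(h)+\max\{V(h),Q(h)\}\le\frac{1+1/\ell}{1-\delta}\,r .
\]

\emph{Part} (b). Let $E^*$ be the maximum of $\sum s_k\tau_k$ over $\tau\in\mathbb{R}_+^n$ with $I(\tau)\le\ell$ and $\sum b_ks_k\tau_k\le1$. Either $E^*\le r$ or Lemma \ref{lhide} applies, so $E^*\le r/(1-\delta)$. By Lagrange duality for the second constraint and by \eqref{dual}, there is $\mu\ge0$ with
\[
E^*=\mu+q((1-\mu b)_+,\ell).
\]
The filter $g=(1-\sqrt{\mu b})_+$ has $a(g)=(1-\mu b)_+$, and $B(g)\le\mu$ on $\Theta$. By \eqref{Qq}, $r_Q\le B(g)+Q(g)\le E^*$ on $\Theta$. \qed

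\subsection{Proof of Theorem \ref{regular}}

For $0<\delta<1$ put $h^\delta=h\one\{h\ge\delta\}$ and $T(h)=\sum s_kh_k$. Truncation does not increase $V$ or $Q$, and
\begin{equation}\label{trunc}
B(h^\delta)\le B(h)/(1-\delta)^2,\qquad T(h^\delta)\le V(h)/\delta .
\end{equation}
Define the nonincreasing function $\omega(t)=t^{-1/2}+\sup\{s_k/S_k:S_k>\sqrt t\}$. If $h\in\M$ and $T(h)\le t$ with $t\ge3$, then $h_k\le\min(1,t/S_k)$ and $D(h)\le3t$. Hence, by \eqref{qbounds},
\begin{equation}\label{omega}
\max_ks_kh_k\le t\omega(t),\qquad
Q(h)\le Ct\bigl\{\sqrt{\omega(t)\log t}+\omega(t)\log t\bigr\}.
\end{equation}
Below, $o(r)$ refers to $r\to\infty$ with $\delta$ fixed, uniformly in $n$ and $\theta$.

\emph{Part} (a). If $\pi_k\to0$, then $\omega(t)\log t\to0$. By \eqref{trunc} and \eqref{omega}, $L(h)\le r$ implies $Q(h^\delta)=o(r)$. So $r_*\preceq r_V$, and \eqref{main2} applies.

Conversely, suppose that $R(\check\theta,\theta)\preceq r_V(\theta)$ and that $\pi_N\ge c$ for infinitely many $N$, where $0<c\le1$. Since $r_V(0)=0$, the risk at zero is bounded. Take $n=N$, $\ell=\log S_N$ and $b_k\equiv1$. Let $\tau$ have the single nonzero entry $\tau_N=cS_N/s_N\le\ell$, so that $E=cS_N$. By Lemma \ref{lhide}, the maximal risk on the ball $\|\theta\|^2\le E$ is at least $\{1-o(1)\}E$. But the constant filter $c/(1+c)$ shows that $r_V\le E/(1+c)$ on this ball. Since $E\to\infty$, this is a contradiction.

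\emph{Part} (b), \emph{case $\pi_k\to\infty$}. Let $B(g)+Q(g)\le r$, and let $N$ be the number of nonzero entries of $g^\delta$. If $N\ge1$, then \eqref{qbounds} gives $r\ge2\delta s_N\log_+(\delta s_N)$, so $s_N\le C_\delta r/\log r$. Since $S_N/\log S_N=s_N/\pi_N$ for $N\ge2$, it follows that $V(g^\delta)\le S_N=o(r)$. Thus $\max(r_V,r_Q)\le r_*\preceq r_Q$. Both claims now follow from \eqref{main2} and Theorem \ref{lower}(b).

\emph{Part} (b), \emph{case $\pi_k=O(\log^{1/3}S_k)$}. Here $\omega(t)=O(\log^{-2/3}t)$. If $L(h)\le r$, then \eqref{trunc} and \eqref{omega} give $Q(h^\delta)\le C_\delta r\log^{1/3}r$, so $\eps(r)Q(h^\delta)=o(r)$. Inequality \eqref{main} with $f=h^\delta$ proves \eqref{maxform}.

In view of Theorem \ref{lower}(b), it remains to show that $\sup_\Theta r_V\preceq\sup_\Theta R(\check\theta,\theta)$. We follow the method of Pinsker (1980), keeping the bounds uniform in $\Theta$. Let $r\ge\sup_\Theta R(\check\theta,\theta)$ be large. For $\mu>0$ put $f=(1-\sqrt{\mu b})_+$ and $T=T(f)$. By continuity we can choose $\mu$ so that
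\[
\mu=\sum_ks_kf_k(1-f_k)+\delta(T+r).
\]
On $\Theta$ we then have $L(f)\le\mu+V(f)=T+\delta(T+r)$. If $T\le r$, we are done.

Otherwise take independent $\theta_k\sim\mathcal N(0,s_kf_k/(1-f_k))$. The variable $\mu\sum b_k\theta_k^2$ has the law of $\sum s_kf_k(1-f_k)\xi_k^2$. By \eqref{omega} and Chebyshev's inequality, $\PP(\theta\notin\Theta)\le2\omega(T)/\delta^2$. The posterior is Gaussian with variances $s_kf_k$. Among balls of a given radius, a Gaussian measure gives the largest mass to the one centered at its mean [Anderson (1955)]. Hence
\[
\PP\{\|\check\theta-\theta\|^2\le(1-\delta)T\}\le\PP\Bigl\{\sum_ks_kf_k\xi_k^2\le(1-\delta)T\Bigr\}\le\frac{2\omega(T)}{\delta^2}.
\]
It follows that $r\ge(1-\delta)\{1-4\omega(r)/\delta^2\}T$. Since $\omega(r)\to0$ and $\delta$ is arbitrary, \eqref{minimax} is proved. \qed

\subsection{Proof of Proposition \ref{limits}}

Write $s=s_n$. We claim that every estimator has risk at least $N+s/50$ at some $\theta$ with $\theta_n=0$, or risk at least $N+s/2+s/50$ at some $\theta$ with $\theta_n=\sqrt s$.

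Suppose not, and give the first $N$ coordinates independent $\mathcal N(0,t)$ priors. They contribute at least $Nt/(1+t)$ to the average risk. So $\check\theta_n$ is a randomized estimator based on $y_n$ whose risks at $0$ and $\sqrt s$ satisfy
\[
R_0\le0.02s+o(1),\qquad R_1\le0.52s+o(1)\qquad(t\to\infty).
\]
The likelihood ratio of these two hypotheses has second moment $e$ under the first. By the Cauchy--Schwarz inequality, the mean of $\check\theta_n$ under the second is at most $\sqrt{eR_0}$. Hence $\sqrt s\le\sqrt{eR_0}+\sqrt{R_1}$. This is impossible, since $\sqrt{0.02e}+\sqrt{0.52}<1$.

Put $r=N$ in the first case of the claim and $r=N+s/2$ in the second. The filters $(1,\dots,1,0)$ and $(1,\dots,1,1/2)$, respectively, have $L\le r$. If $s=N$, the first filter and \eqref{qbounds} give $r_Q\le\theta_n^2+C\sqrt{N\log N}\le r$, which proves (a). If $s=N/(4\log N)$, then by \eqref{qbounds} both filters have $Q\le4s\sqrt{\log N}+2s\log N\le N\le V$. So $r_*\le r$, which proves (b). \qed

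\end{document}
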